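\documentclass[12pt, leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newenvironment{Pf}{\noindent {\it Proof.}\quad}{\quad $\square$\par\medskip}
\newenvironment{Rmk}{\noindent {\it Remark.}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\AX}{\mathcal{A}_X}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\UL}{\mathcal{U}(L)}
\begin{document}

\title{\bf Gr\"obner-Shirshov Bases for Lie Superalgebras:
Monomial Orderings and Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the monomial orderings for which Gr\"obner-Shirshov bases of
Lie superalgebras are always Gr\"obner-Shirshov bases of their enveloping
algebras. They are the orderings that admit no Lyndon-Shirshov words
$u,v,w$ with $uv>vu$, $vw>wv$ and $wu>uw$, and for them the two notions agree
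over every commutative ring. We also construct, over every field, a Lie
algebra whose enveloping algebra has a finite Gr\"obner-Shirshov basis,
although the Lie algebra has none for any generating set and any of these
orderings.
\end{abstract}

\section{Introduction}

Let $L$ be a Lie superalgebra given by generators $X$ and relations $S$.
The same generators and relations define the enveloping algebra $\UL$, so
one may look for normal forms in two ways: by reducing Lie polynomials, or by
reducing associative polynomials. Each reduction depends on an ordering of
the words in $X$, and each gives a normal form when $S$ is a
{\it Gr\"obner-Shirshov basis} in the corresponding sense. It is natural to
ask when the two senses agree.

The method goes back to Shirshov \cite{Sh} for Lie algebras and to Bokut and
Bergman for associative algebras; see \cite{Be} and the survey \cite{BC}.
It was carried over to Lie superalgebras by Mikhalev (see \cite{BMPZ}).
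Bokut and Malcolmson \cite{BM} proved that the two notions agree for Lie
algebras. Bokut, Kang, Lee and Malcolmson \cite[Theorem 2.8]{BKLM} proved
this for Lie superalgebras, using the length-lexicographical ordering and a
field of characteristic different from $2$ and $3$. Their theorem is still
used in that form, for instance in \cite{KP}. For ordinary Lie algebras, Chen,
Li and Tang \cite{CLT} remark that Shirshov's lemma remains true for monic
relations over a commutative ring.

The associative theory works for every monomial ordering, so the best
possible statement would be that the two notions always agree. We show that
this is false, and we find exactly the orderings for which it is true. We
then show that the agreement does not survive when the generators of $L$ and
of $\UL$ may be chosen independently.

In Section 2 we define Lyndon-Shirshov words for an arbitrary monomial
ordering. We call it a {\it Shirshov ordering} if there are no Lyndon-Shirshov
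words $u,v,w$ with
$$uv>vu,\qquad vw>wv,\qquad wu>uw.$$
Weighted lexicographical orderings and recursive path orderings are of this
kind. We determine the leading words of Lie polynomials, over any commutative
ring, up to and including the length of the shortest such triple
(Theorem \ref{thm-basis}). The contraction of descents used there is the
classical rewriting process for Lyndon and Hall words. Factorizations of
this type and their Lie bases were studied by Viennot \cite{V}, and other
generalized Lyndon words by Reutenauer \cite{R}. What we need in addition is
control at the first length where unique factorization may break down.

In Section 3 we prove the equivalence of the two notions for every Shirshov
ordering and every commutative ring (Theorem \ref{thm-main}). For every other
ordering it already fails for a free nilpotent Lie superalgebra
(Theorem \ref{thm-conv}). We also determine the rings over which the relations
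need not be monic (Corollary \ref{cor-vnr}). The dependence on the ordering in
the abelian case, that is, for the commutator ideal, was studied earlier by
Hermiller and McCammond \cite{HM}.

In Section 4 we consider finite bases. A finite Gr\"obner-Shirshov basis for
$L$ is also one for $\UL$. We construct, over every field, a Lie algebra $L$
such that $\UL$ has a finite basis while $L$ has none, whatever generating
set and Shirshov ordering are used (Theorem \ref{thm-finite}). The
construction borrows the twisted multiplication of \cite{AV}. Its extra
associative generators are modelled on the normal form of Cartier and Foata
\cite{CF} for partially commutative monoids.

\section{Lyndon-Shirshov words and Lie polynomials}

Let $X=X_{\bar0}\cup X_{\bar1}$ be a $\mathbb Z_2$-graded set, $X^*$ the free
monoid on $X$, and $l(u)$ the length of a word $u$. We fix a {\it monomial
ordering} on $X^*$, that is, a well-ordering such that $u<v$ implies
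$aub<avb$. For nonempty words we write
$$u\succ v\ \text{ if }\ uv>vu,\qquad u\succeq v\ \text{ if }\ uv\ge vu.$$
A triple $(u,v,w)$ is a {\it cycle} if $u\succ v\succ w\succ u$.

\begin{Lem}\label{lem-elem}
{\rm (a)} If $u\succeq w$ and $v\succeq w$, then $uv\succeq w$. If
$w\succeq u$ and $w\succeq v$, then $w\succeq uv$.

{\rm (b)} If $u\succeq v\succeq w$ and $(u,v,w)$ is not a cycle, then
$u\succeq w$.

In each statement the conclusion is strict if one of the hypotheses is.
In particular, $u\succ v$ implies $u\succ uv\succ v$.
\end{Lem}

\begin{Pf}
For (a) we have $uvw\ge uwv\ge wuv$, and symmetrically. It follows that all
powers of a word compare in the same way with any given word. Commuting words
are powers of a common word. This proves (b) when $uv=vu$ or $vw=wv$. It also
shows that $u\succ v\succ w$ excludes $uw=wu$, which settles the remaining case.
\end{Pf}

A nonempty word $u$ is a {\it Lyndon-Shirshov word}, or {\it LS word}, if
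$v\succ w$ whenever $u=vw$ with $v,w$ nonempty. An LS word is not a proper
power, so distinct LS words do not commute. A {\it super-LS word} is an LS word
or the square of an odd LS word. We say that $<$ is a {\it Shirshov ordering}
if no cycle consists of LS words.

Here are some examples. We use that $u\succ v$ is equivalent to
$u^nv^n>v^nu^n$ for any $n\ge1$, and we write $u^\infty=uuu\cdots$.

(i) Suppose that words of the same multidegree are compared lexicographically,
as in the weighted length-lexicographical orderings. Then $u\succ v$ means that
$u^\infty$ is lexicographically greater than $v^\infty$, so there are no cycles.

(ii) Let $X$ be the disjoint union of $Y$ and $Z$, with orderings on $Y^*$ and
$Z^*$ having no cycles. Their {\it wreath product} compares words
$a_0z_1a_1\cdots z_na_n$ ($a_i\in Y^*$, $z_i\in Z$) first by $z_1\cdots z_n$ and
then lexicographically by $(a_0,\dots,a_n)$. Here $u\succ v$ if $u\in Y^*$ and
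$v\notin Y^*$. For $u,v\notin Y^*$, the relation is decided by their images in
$Z^*$ and, if these commute, by the sequences $(a_0,a_1,\dots)$ of $u^\infty$
and $v^\infty$. Again there are no cycles. Iteration gives the recursive path
orderings.

(iii) Let $X$ be finite and let $\theta$ be a real skew-symmetric matrix indexed
by $X$, extended biadditively to words. Compare words $x_1\cdots x_n$ by
multidegree (in a fixed term ordering), then by $\sum_{i<j}\theta(x_i,x_j)$,
and then lexicographically. This is a monomial ordering, and $\theta(u,v)>0$
implies $u\succ v$. If $\theta(u,v)=\mu(u)l(v)-\mu(v)l(u)$ for an additive
function $\mu$, then $\succ$ is decided by $\mu(u)/l(u)$ and then by $u^\infty$,
so we have a Shirshov ordering. If instead
$\theta(x,y)=\theta(y,z)=\theta(z,x)=1$ for three letters, we do not.

\medskip
We return to an arbitrary monomial ordering. The {\it basic words} are defined
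inductively: the letters are basic, and $uv$ is basic if $u,v$ are basic and
$u\succ v$. A {\it super-basic word} is a basic word or the square of an odd
basic word. Let $N$ be the minimum of $l(uvw)$ over all cycles $(u,v,w)$ of
basic words, with $N=\infty$ if there is none. The products $uvw$ attaining
this minimum are called {\it critical}. All other nonempty words of length at
most $N$ are called {\it tame}.

A {\it factorization} of a word $z$ is a sequence $(z_1,\dots,z_r)$ of basic
words with product $z$. If $z_i\succ z_{i+1}$, we speak of a {\it descent}, and
we may {\it contract} it by replacing these two terms by their product. Every
factorization arises by contractions from the factorization into letters.
A factorization without descents is {\it terminal}.

\begin{Lem}\label{lem-fact}
Let $z$ be a tame word.

{\rm (a)} Two different contractions of a factorization of $z$ become equal
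after one more contraction of each.

{\rm (b)} The word $z$ has exactly one terminal factorization. In particular,
if $z$ is basic, every factorization with at least two terms has a descent.

{\rm (c)} An occurrence of a super-basic word in $z$ either lies inside one term
of the terminal factorization, or consists of two consecutive equal terms.
\end{Lem}

\begin{Pf}
(a) This is clear for disjoint descents. Otherwise we have consecutive terms
$p\succ q\succ r$. They do not form a cycle, since $z$ is tame. By
Lemma \ref{lem-elem} we get $p\succ r$, hence $pq\succ r$ and $p\succ qr$.
Both contractions therefore lead to the term $pqr$.

(b) By (a) and induction on the number of terms, each factorization contracts
to a unique terminal one. Apply this to the factorization into letters.

(c) Let $z=acb$. If $c$ is basic, contract the factorization formed by the
letters of $a$, the term $c$, and the letters of $b$. If $c=vv$, start with the
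two terms $v,v$ in place of $c$, and treat them as one block. This is possible
because $p\succ v$ implies $pv\succ v$, and $v\succ p$ implies $v\succ vp$, so
a neighbour that absorbs one copy of $v$ can absorb the other at once. In the
end the block has either been absorbed or remains as two terms.
\end{Pf}

\begin{Lem}\label{lem-LS}
{\rm (a)} Let $c\succ d$ be basic words with $l(cd)<N$. If $c'$ is a basic
prefix of $c$ and $d'$ is a basic suffix of $d$, then $c'\succ d'$.

{\rm (b)} A word of length less than $N$ is basic if and only if it is an LS word.

{\rm (c)} The ordering $<$ is a Shirshov ordering if and only if $N=\infty$.
\end{Lem}

\begin{Pf}
(a) Suppose $c'\ne c$. Contract a factorization of $c$ with first term $c'$
until two terms $c_1\succ c_2$ remain. Then $c'$ is a prefix of $c_1$. If
$d\succeq c_1$, Lemma \ref{lem-elem} gives $d\succ c_2$ and then $d\succ c$,
which is false. Hence $c_1\succ d$. We can shorten $d$ symmetrically, and the
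claim follows by induction.

(b) Let $c=ab$ be basic, with $a,b$ nonempty. Let $(a_1,\dots,a_r)$ and
$(b_1,\dots,b_s)$ be the terminal factorizations of $a$ and $b$. Contracting
their concatenation to two terms and applying (a), we get $a_1\succ b_s$. No
three terms form a cycle, so $a_i\succ b_j$ for all $i,j$, whence $a\succ b$.
Conversely, if $c$ is not basic, its terminal factorization $(c_1,\dots,c_r)$
has $r\ge2$ and $c_i\succeq c_1$ for all $i$. Then $c_2\cdots c_r\succeq c_1$,
so $c$ is not an LS word.

(c) If $N=\infty$, all LS words are basic. If $N<\infty$, the three words of a
shortest cycle of basic words are LS words by (b).
\end{Pf}

The next lemma describes what happens at length $N$.

\begin{Lem}\label{lem-crit}
Let $(u,v,w)$ be a cycle of basic words with $l(uvw)=N$. The only two-term
factorizations of $z=uvw$ are $(uv,w)$ and $(u,vw)$, and every factorization
of $z$ with at least three terms has a descent.
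\end{Lem}

\begin{Pf}
We claim that an occurrence $c\ne z$ of a basic word in $z$ lies inside one of
the blocks $u,v,w$, or is the prefix $uv$, or is the suffix $vw$. Suppose $c$
does not lie in a block. Write $c=c_1c_2$ with $c_1\succ c_2$ basic. By induction
on length the claim holds for $c_1$ and $c_2$. This leaves four cases, in each of
which we use Lemma \ref{lem-LS}(a).

If $c_1$ is a suffix of $u$ and $c_2$ a prefix of $v$, then $w\succ u$ gives
$w\succ c_1$, and $v\succ w$ gives $c_2\succ w$. Thus $(c_1,c_2,w)$ is a cycle,
and $c=uv$ by the minimality of $N$. If $c_1$ is a suffix of $v$ and $c_2$ a
prefix of $w$, then likewise $(u,c_1,c_2)$ is a cycle and $c=vw$.

If $c_1=uv$ and $c_2$ is a proper prefix of $w$, then $c_1\succ c_2$ gives
$u\succ c_2$, while $w\succ u$ gives $c_2\succ u$. This is impossible. If
$c_2=vw$ and $c_1$ is a proper suffix of $u$, we get $c_1\succ w$ and
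$w\succ c_1$ in the same way. The claim is proved.

Consequently every factorization with at least two terms refines $(uv,w)$ or
$(u,vw)$. A proper refinement has a descent by Lemma \ref{lem-fact}(b), because
$u,w,uv,vw$ are tame basic words.
\end{Pf}

Note that $uv\ne w$ and $u\ne vw$ here, since $uv\succ v\succ w$ and
$u\succ v\succ vw$. Together with Lemma \ref{lem-fact}(b), this shows that the
square of a basic word is not basic if its length is at most $N$.

Let $k$ be a nonzero commutative ring and $\AX=k\langle X\rangle$, with the
superbracket $[f,g]=fg-(-1)^{(\deg f)(\deg g)}gf$. For $f\ne0$ we denote by
$\overline f$ its leading word, and we call $f$ {\it monic} if the coefficient
of $\overline f$ is $1$. Let $\LX$ be the smallest $\mathbb Z_2$-graded
submodule of $\AX$ that contains $X$ and is closed under brackets and under
squaring of odd elements. Its elements are the {\it Lie polynomials}. If $2$ is
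invertible, the squares add nothing. In characteristic $2$ squaring is part of
the usual structure of a Lie superalgebra \cite[Section 3.1]{EH}. Since
\begin{equation}\label{eq-pol}
(f+g)^2=f^2+g^2+[f,g]\qquad (f,g\ \text{odd}),
\end{equation}
$\LX$ is spanned by iterated brackets and squares of letters. In particular it
is graded by length.

To each super-basic word $c$ of length at most $N$ we attach $[c]\in\LX$. For a
letter put $[x]=x$. For any other basic word fix a decomposition $c=c_1c_2$ with
$c_1\succ c_2$ basic, and put $[c]=[[c_1],[c_2]]$. For an odd basic word $v$ put
$[vv]=[v]^2$. Then $[c]$ is monic with leading word $c$.

\begin{Thm}\label{thm-basis}
For every integer $n\le N$, the elements $[c]$ with $c$ super-basic of length
$n$ form a basis of the component of $\LX$ of length $n$. Hence every leading
word of a Lie polynomial that has length at most $N$ is super-basic.
\end{Thm}

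\begin{Pf}
The $[c]$ are linearly independent, being monic with distinct leading words.
Let $W$ be their span, and assume the theorem for lengths less than $n$. By
(\ref{eq-pol}) it suffices to prove $[[a],[b]]\in W$ for super-basic $a,b$ with
$l(ab)=n$. We use induction on $z=\max(ab,ba)$. Expanding in the bases of
smaller length, the two induction hypotheses give:

\smallskip
$(*)$ {\it If $f,g\in\LX$ are homogeneous, their lengths add up to $n$, and
$\overline f\,\overline g<z$, $\overline g\,\overline f<z$, then $[f,g]\in W$.}

\medskip\noindent
{\bf Case 1.} $a,b$ are basic and $a\succ b$.

Then $z=ab$ is basic, and $[z]$ is one of the brackets $[[a'],[b']]$ with
$z=a'b'$ and $a'\succ b'$ basic. We show that all these brackets are congruent
modulo $W$. First let $(p,q,r)$ be a factorization of $z$ with $p\succ q\succ r$,
$pq\succ r$ and $p\succ qr$. We claim that
\begin{equation}\label{eq-move}
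[[pq],[r]]\equiv[[p],[qr]] \pmod W.
\end{equation}
All words of $[pq]-[[p],[q]]$ are less than $pq$, and $rpq<z$. So by $(*)$ we
may replace $[pq]$ by $[[p],[q]]$, and similarly $[qr]$ by $[[q],[r]]$. By the
Jacobi identity the difference of the two sides becomes
$\pm[[q],[[p],[r]]]$. This lies in $W$ by $(*)$, because $qpr$, $prq$, $qrp$ and
$rpq$ are all less than $z$.

If $z$ is critical, Lemma \ref{lem-crit} and (\ref{eq-move}) finish this case.
If $z$ is tame, all its two-term factorizations have a descent. We show by
induction on $j$ that the two-term factorizations obtained by contracting a
given $j$-term factorization yield congruent brackets. For $j=3$ this is
(\ref{eq-move}). For $j\ge4$, two different first contractions lead by
Lemma \ref{lem-fact} to a common two-term factorization, and the induction
hypothesis applies to both. Now start from the factorization into letters.

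\medskip\noindent
{\bf Case 2.} $a,b$ are basic and $ab=ba$.

Both are LS words by Lemma \ref{lem-LS}, so $a=b$. The bracket is $0$ or $2[aa]$.

\medskip\noindent
{\bf Case 3.} $a=vv$ with $v$ odd and basic.

If $b$ commutes with $v$, then $b$ is $v$ or $vv$, and the bracket is $0$.
Otherwise $[[a],[b]]=[[v],g]$ with $g=[[v],[b]]$. The word $d=\max(vb,bv)$ is
basic; when $b$ is a square, this follows from two contractions. We have
$g=\pm[d]+g'$, where all words of $g'$ are less than $d$. Moreover $vd\ne dv$ and
$\max(vd,dv)=z$. Hence $[[v],[d]]\in W$ by Case 1, and $[[v],g']\in W$ by $(*)$.

Up to interchanging $a$ and $b$, these are all the cases.
\end{Pf}

\section{Comparison of Lie and associative bases}

An {\it ideal} of $\LX$ is a $\mathbb Z_2$-graded submodule that is stable under
brackets with $\LX$ and contains the squares of its odd elements. Let $S$ be a
set of monic $\mathbb Z_2$-homogeneous Lie polynomials. Let $I$ and $J$ be the
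ideals it generates in $\LX$ and in $\AX$. We put $L=\LX/I$. Its enveloping
algebra, in which squares of odd elements are respected, is $\UL=\AX/J$. A word
is {\it $S$-reduced} if it has no subword $\overline s$ with $s\in S$.

For $f,g\in S$ the {\it associative compositions} are
$$
(f,g)_w=\begin{cases}
fa-bg&\text{if } w=\overline fa=b\overline g,\ \ a,b\ne1,\ \ l(b)<l(\overline f),\\
f-agb&\text{if } w=\overline f=a\overline gb.
\end{cases}
$$
We write $h\equiv_A0 \bmod (S,w)$ if $h$ is a linear combination of elements
$asb$ with $s\in S$ and $a\overline sb<w$. The set $S$ is {\it closed under
associative composition} if $(f,g)_w\equiv_A0\bmod(S,w)$ for all compositions.
We use the Diamond Lemma \cite[Theorem 1.2]{Be}. It says, for any monic subset
of $\AX$ and any monomial ordering, that this condition holds if and only if the
$S$-reduced words form a basis of $\AX/J$. Equivalently, no nonzero element of
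$J$ has an $S$-reduced leading word.

Assume now that $<$ is a Shirshov ordering. Then all nonempty words are tame,
the basic words are the LS words, and every $\overline s$ is a super-LS word.
Given $s\in S$ and a super-LS word $w=a\overline sb$, we define an element
$[w]_s\in I$, which depends on this occurrence of $\overline s$.

Let $w$ be an LS word. The proof of Lemma \ref{lem-fact}(c) contracts the
sequence formed by the letters of $a$, the block $\overline s$, and the letters
of $b$ to the single term $w$. Fix such a process and carry it out with $s$ in
place of $\overline s$, taking the superbracket at each contraction. The result
is $[w]_s$. If $w=vv$, then by Lemma \ref{lem-fact}(c) the occurrence is all of
$w$ or lies in one copy of $v$. We put $[w]_s=s$ or $[w]_s=([v]_s)^2$ accordingly.
Since only descents were contracted, in every case
\begin{equation}\label{eq-rel}
[w]_s=asb+\sum_i\alpha_ia_isb_i\qquad\text{with }\ a_i\overline sb_i<w.
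\end{equation}
For $w=vv$, expand one factor in this form and write the other as $v$ plus
smaller words.

\begin{Lem}\label{lem-over}
If $(f,g)_w$ is defined, then either $w$ is a super-LS word, or
$\overline f=\overline g=vv$ and $w=vvv$ for an odd LS word $v$.
\end{Lem}

\begin{Pf}
Only the first kind of composition needs proof. The occurrences of $\overline f$
and $\overline g$ overlap and cover $w$, and neither contains the other. By
Lemma \ref{lem-fact}(c), either both lie in one term of the terminal
factorization of $w$, or both consist of two equal terms. The factorization is
then $(w)$ or $(v,v,v)$.
\end{Pf}

In these two cases we define the {\it Lie composition} by
$$\langle f,g\rangle_w=[w]_f-[w]_g\qquad\text{and}\qquad
\langle f,g\rangle_{vvv}=[f,[v]],$$
respectively. The set $S$ is {\it closed under Lie composition} if each
$\langle f,g\rangle_w$ is a linear combination of elements $[w']_s$ with $s\in S$
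and $w'<w$.

\medskip
\begin{Rmk}
The word $vvv$ is not a super-LS word, so the relative brackets of \cite{BKLM}
are not defined for it. The second composition is nevertheless needed, as
$S=\{x^2-y\}$ shows for $x$ odd and $y$ even: the only overlap is $xxx$, and
$[x,y]\in I$. This composition is known; it is called the multiplication
composition in \cite[Section 5.2]{QC}.
\end{Rmk}

\begin{Thm}\label{thm-main}
Let $k$ be a nonzero commutative ring and $<$ a Shirshov ordering. The following
are equivalent.

{\rm (a)} $S$ is closed under Lie composition.

{\rm (b)} $S$ is closed under associative composition.

{\rm (c)} No nonzero element of $I$ has an $S$-reduced leading word.

{\rm (d)} The elements $[c]$, with $c$ an $S$-reduced super-LS word, form a basis
of $L$.
\end{Thm}

\begin{Pf}
Assume (a). By (\ref{eq-rel}), $\langle f,g\rangle_w\equiv_A0\bmod(S,w)$. If $w$
is a super-LS word, (\ref{eq-rel}) also gives
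$(f,g)_w\equiv_A\langle f,g\rangle_w$. If $w=vvv$, then
$$(f,g)_w=fv-vg\equiv_A[f,[v]]+v(f-g)\ \bmod(S,w),$$
and $f-g=(f,g)_{vv}\equiv_A0\bmod(S,vv)$ by the previous case. This proves (b).
Since $I\subset J$, the Diamond Lemma shows that (b) implies (c).

Assume (c), and let $0\ne h\in I$. By Theorem \ref{thm-basis}, $\overline h$ is a
super-LS word, and it contains some $\overline s$. Subtracting a multiple of
$[\overline h]_s$ lowers the leading word. By induction, $h$ is a linear
combination of elements $[w']_s$ with $w'\le\overline h$. A Lie composition at
$w$ lies in $I$ and involves only words less than $w$, so (a) follows.

For arbitrary $S$, the same subtraction shows that $[c]$ is congruent modulo $I$
to a combination of $[c']$ with $c'<c$ whenever $c$ is not $S$-reduced. Hence the
elements in (d) span $L$. A nontrivial combination of them has an $S$-reduced
leading word, so (c) implies (d). Conversely, if $h\in I$ has an $S$-reduced
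leading word $c$, rewriting $h$ in terms of these elements does not change the
coefficient of $[c]$. This gives a nontrivial relation in $L$, so (d) implies (c).
\end{Pf}

Conditions (b) and (c) make sense for every monomial ordering. In general we call
$S$ a {\it Gr\"obner-Shirshov basis for $\UL$} if it satisfies (b), and a
{\it Gr\"obner-Shirshov basis for $L$} if it satisfies (c). The first always
implies the second. We now show that the hypothesis on the ordering in
Theorem \ref{thm-main} cannot be weakened.

\begin{Thm}\label{thm-conv}
Suppose that $<$ is not a Shirshov ordering. Then there is an $m\ge1$ with the
following property. Let $I$ be the sum of the components of $\LX$ of length
greater than $m$, and let $J=\AX I\AX$. Then $J$ contains a monic element whose
leading word has no subword $\overline f$ with $0\ne f\in I$.

Consequently, over any field, the Gr\"obner-Shirshov bases for $L$ and for $\UL$
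coincide for all presentations on $X$ if and only if $<$ is a Shirshov ordering.
\end{Thm}

\begin{Pf}
By Lemma \ref{lem-LS} there is a cycle $(u,v,w)$ of basic words with
$l(uvw)=N<\infty$. Rotating it, we may assume that $v$ is a longest of the three
words. Put $m=l(v)$. Then $[[u],[v]]$ and $[[w],[v]]$ lie in $I$. Hence the
superbracket of the associative product $[u][w]$ with $[v]$,
$$h=[u][w][v]\mp[v][u][w]=[u]\,[[w],[v]]\pm[[u],[v]]\,[w],$$
lies in $J$.

The factorizations $(u,w,v)$ and $(v,u,w)$ are terminal. By Lemma \ref{lem-crit},
the words $uwv$ and $vuw$ are therefore tame, and by Lemma \ref{lem-fact}(b) they
are distinct. So $\pm h$ is monic, and $\overline h$ is one of them. Since
$u,v,w$ are distinct, Lemma \ref{lem-fact}(c) shows that all super-basic subwords
of $\overline h$ have length at most $m$. But if $0\ne f\in I$ and
$l(\overline f)\le N$, then $\overline f$ is super-basic by
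Theorem \ref{thm-basis}, and its length exceeds $m$. This proves the first
assertion.

Over a field, the set of all monic $\mathbb Z_2$-homogeneous elements of $I$
satisfies (c), and $h$ shows that it does not satisfy (b). Together with
Theorem \ref{thm-main}, this gives the second assertion.
\end{Pf}

The proof shows that no set of Lie polynomials is a Gr\"obner-Shirshov basis for
this ideal $J$. The failure is thus independent of how Lie compositions might be
defined for such an ordering.

It remains to examine the assumption that the relations are monic. For
$T\subset\AX$, let $\mathrm{in}(T)$ be the ideal of $\AX$ generated by the leading
terms, coefficients included, of the nonzero elements of $T$. Recall that $k$ is
{\it von Neumann regular} if $\alpha\in\alpha^2k$ for all $\alpha\in k$.
Equivalently, its localizations at maximal ideals are fields.

\begin{Cor}\label{cor-vnr}
Let $X$ contain two even letters. Then $\mathrm{in}(I)=\mathrm{in}(\AX I\AX)$ for
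every ideal $I$ of $\LX$ if and only if $<$ is a Shirshov ordering and $k$ is
von Neumann regular.
\end{Cor}

\begin{Pf}
Over a field, sufficiency follows from Theorem \ref{thm-main}, applied to all
monic $\mathbb Z_2$-homogeneous elements of $I$. For a submodule $T$ and a word
$w$, the coefficients of $w$ in the elements of $T$ involving no greater word form
an ideal of $k$, and its formation commutes with localization. So
$\mathrm{in}(T)$ commutes with localization, and sufficiency follows in general.

The condition on $<$ is necessary by Theorem \ref{thm-conv}. Let $x>y$ be even
letters, let $\alpha\in k$, and let $I$ be generated by $\alpha x-y$ and
$\alpha y$. Then $y^2=x(\alpha y)-(\alpha x-y)y$ lies in $\AX I\AX$. The word $yy$
is not a super-LS word, and an element of $I$ with leading word $y$ has its leading
coefficient in $\alpha k+\mathrm{Ann}(\alpha)$. Hence $y^2\in\mathrm{in}(I)$ forces
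$1\in\alpha k+\mathrm{Ann}(\alpha)$, which gives $\alpha\in\alpha^2k$.
\end{Pf}

\section{Finite Gr\"obner-Shirshov bases}

In this section $k$ is any field and all generators are even. We say that a Lie
algebra {\it has a finite Gr\"obner-Shirshov basis} if it has a presentation with
$X$ and $S$ finite that satisfies the conditions of Theorem \ref{thm-main} for some
Shirshov ordering on $X^*$. The elements of $X$ and $S$ need not be homogeneous
for any grading.

\subsection{An obstruction}

\begin{Prop}\label{prop-obs}
Let $L$ have a finite Gr\"obner-Shirshov basis. Let $K$ be an extension field of
$k$, and let a $k$-automorphism $\sigma$ of $K$ act on $K\otimes L$ through the
first factor. Then every $K$-subspace $H\subset K\otimes L$ with $[H,\sigma H]=0$
is finite dimensional.
\end{Prop}

\begin{Pf}
By Theorem \ref{thm-main}, the $S$-reduced words form a $K$-basis of
$K\otimes\UL$. Let $\nu(f)$ be the greatest word in the expansion of $f\ne0$ in
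this basis. Clearly $\nu(\sigma f)=\nu(f)$. Reduction only lowers words, so
$\nu(fg)=\nu(f)\nu(g)$ whenever the latter word is $S$-reduced. For the same
reason, Theorem \ref{thm-main}(d) shows that $\nu(f)$ is an LS word for
$0\ne f\in K\otimes L$.

Suppose $H$ is infinite dimensional. Then $\nu$ takes infinitely many values on
$H$. Let $\ell$ bound the lengths of the words $\overline s$, $s\in S$. We can find
$f,g\in H$ such that $c=\nu(f)$ and $d=\nu(g)$ are distinct, have length at least
$\ell$, and have the same first $\ell$ letters and the same last $\ell$ letters.

Each $\overline s$ is an LS word. By Lemma \ref{lem-fact}(c), an LS subword of $cc$
lies in one copy of $c$, so $cc$ is $S$-reduced. By the choice of $c$ and $d$, the
words $cd$ and $dc$ are then $S$-reduced too. Hence $\nu(f\,\sigma g)=cd$ and
$\nu(\sigma g\,f)=dc$. Distinct LS words do not commute, so $[f,\sigma g]\ne0$,
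a contradiction.
\end{Pf}

\subsection{A curve with an involution}

Choose $\gamma\in k$ with $\gamma(1+16\gamma)\ne0$; one of $\pm1$ will do. Put
$q=t^2-t$ and
$$R=k[t,y]\big/\big(y(q-y)-\gamma(1+4q)\big).$$
This ring is a domain. Otherwise the equation in $y$ would have two roots in
$k[t]$, with sum $q$ and product $\gamma(1+4q)$. By degrees one of them would be a
constant $c$. Then $c(q-c)=\gamma(1+4q)$ would give $c=4\gamma$ and
$\gamma+16\gamma^2=0$.

The formulas $\sigma t=1-t$ and $\sigma y=q-y$ define an involution of $R$ fixing
$q$. Let $R_n$ be the subspace with basis $t^i$ $(0\le i\le n)$ and $t^iy$
$(0\le i\le n-2)$. Then $R_mR_n\subset R_{m+n}$, $\sigma R_n=R_n$, and
$\dim R_n=2n$ for $n\ge1$. For $n\ge2$, multiplication by $t$ maps $R_n/R_{n-1}$
bijectively onto $R_{n+1}/R_n$. Let $\varepsilon_n(f)$ be the coefficient of $t^n$
in $f\in R_n$. The defining equation shows that
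\begin{equation}\label{eq-eps}
\varepsilon_{m+n}(fg)=\varepsilon_m(f)\varepsilon_n(g)\qquad(f\in R_m,\ g\in R_n).
\end{equation}

Let $V$ be a vector space with basis $v_1,v_2$, and put $M_n=V\otimes V\otimes R_n$.
Both $R$ and $\sigma$ act on $V\otimes V\otimes R$ through the last factor. Define
$$\tau(v_iv_j\otimes f)=v_jv_i\otimes\sigma f,\qquad P=\{F\in M_8\mid\tau F=F\}.$$
Since $\sigma$ commutes with $\tau$, we have $\sigma P=P$. Products of subspaces
below denote linear spans.

\begin{Lem}\label{lem-P}
We have $R_3P=M_{11}$ and $R_4P=M_{12}$.
\end{Lem}

\begin{Pf}
Put $\alpha=2t-1$ and $\beta=2y-q$. Then $\alpha^2=1+4q$ and
$\beta^2=q^2-4\gamma\alpha^2$, so
$$1=(1-4q+64\gamma)\alpha^2+16\beta^2.$$
Multiplying by $R_3$, we get $R_3\subset\alpha R_6+\beta R_6$. Since
$\beta^2-t^4\in R_3$, multiplication by $\beta$ maps $R_n/R_{n-1}$ bijectively onto
$R_{n+2}/R_{n+1}$ for $n\ge2$. The same holds for $q$. Thus $\beta R_6$ and
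$q\beta R_6$ cover the quotients $R_n/R_{n-1}$ for $4\le n\le10$, and
\begin{equation}\label{eq-ten}
R_{10}=\alpha R_6+\beta R_6+q\beta R_6.
\end{equation}
For $f,g\in R_2$ and $F\in M_6$, the elements $(1+\tau)(fF)$ and $(1+\tau)(gF)$
lie in $P$, and
$$\sigma(g)\,(1+\tau)(fF)-\sigma(f)\,(1+\tau)(gF)=\big(f\sigma(g)-g\sigma(f)\big)F.$$
For $(f,g)=(t,1),\ (y,1),\ (y,q)$, the factor on the right is
$\alpha,\ \beta,\ q\beta$, respectively. By (\ref{eq-ten}), $R_2P=M_{10}$. The lemma
follows because $R_n+tR_n=R_{n+1}$ for $n\ge2$.
\end{Pf}

\subsection{The Lie algebra}

Let $B=(1,\ t,\ t^2,\ y,\ t^3,\ ty,\ t^4,\ t^2y)$, an ordered basis of $R_4$. Its
first six elements span $R_3$, and we call the last two the {\it top elements}.
Let $E$ consist of the $16$ letters $e_{i,f}$ with $i\in\{1,2\}$ and $f\in B$, and put
$$\xi_i=\sum_{f\in B}f\otimes e_{i,f}\in R\otimes\mathcal L_E\qquad(i=1,2).$$
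We define $L$ to be the Lie algebra over $k$ with generators $E$ whose relations are
the coefficients, with respect to a basis of $R$, of
\begin{equation}\label{eq-L}
[\xi_i,\sigma\xi_j]=0\qquad(i,j\in\{1,2\}).
\end{equation}

\begin{Thm}\label{thm-finite}
The algebra $\UL$ has a finite Gr\"obner-Shirshov basis, with leading words of
length two, for the length-lexicographical ordering on a suitable finite set of
generators. The Lie algebra $L$ has no finite Gr\"obner-Shirshov basis, for any
finite generating set and any Shirshov ordering.
\end{Thm}

\begin{Pf}
Write $U=\UL$.

\medskip\noindent
{\bf Step 1:} A presentation of $U$.

Make $T=\bigoplus_nV^{\otimes n}\otimes R$ an associative algebra by the rule
$$(c\otimes f)(c'\otimes g)=cc'\otimes f\sigma^n(g)\qquad(c\in V^{\otimes n}).$$
Put $\omega=\sum_iv_i\otimes\xi_i\in T\otimes k\langle E\rangle$. Then
$$\omega^2=\sum_{i,j}v_iv_j\otimes\xi_i\,\sigma\xi_j,\qquad
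\omega^2-\tau\omega^2=\sum_{i,j}v_iv_j\otimes[\xi_i,\sigma\xi_j].$$
So (\ref{eq-L}) says exactly that $\omega^2\in P\otimes U$. Let $p_1,\dots,p_r$ be a
basis of $P$. Since $\dim M_8=64$, the algebra $U$ is defined by $16$ generators and
$64-r$ quadratic relations.

Adjoin letters $\pi_1,\dots,\pi_r$ and put $\Pi=\sum_lp_l\otimes\pi_l$. Then $U$ is
also defined by the coefficients of the first of the equations
\begin{equation}\label{eq-two}
\omega^2=\Pi,\qquad\omega\Pi=\Pi\omega,
\end{equation}
and the second is a consequence of the first. Order the letters so that all
$e_{i,f}$ are greater than all $\pi_l$, and $e_{i,f}>e_{j,g}$ if $f$ precedes $g$ in
$B$. We use the length-lexicographical ordering. For each equation in
(\ref{eq-two}), choose a basis of the span of its coefficients consisting of monic
elements with distinct leading words. Let $G$ be the union of these two bases.

\medskip\noindent
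{\bf Step 2:} The leading words of $G$.

We use the following fact from linear algebra. Given finitely many vectors $m_w$
indexed by words, the leading words of the nonzero polynomials
$\sum_w\lambda(m_w)w$, with $\lambda$ a linear form, are the words $w$ for which
$m_w$ is not in the span of the $m_{w'}$ with $w'>w$.

In $\omega^2$, the word $e_{i,f}e_{j,g}$ has coefficient $v_iv_j\otimes f\sigma(g)$.
Let $f$ run through $B$ in order. For $f=1$, the products $f\sigma(g)$ form a basis
of $R_4$. For $f=t^n$ with $1\le n\le4$, the earlier products span $R_{n+3}$, and
exactly the two top elements $g$ contribute, enlarging the span to $R_{n+4}$. The
elements $f=y,\ ty,\ t^2y$ contribute nothing. Hence the leading words from the first
equation are the $e_{i,f}e_{j,g}$ with
\begin{equation}\label{eq-lead}
f=1,\qquad\text{or}\qquad f\in\{t,t^2,t^3,t^4\}\ \text{ and }\ g\ \text{ a top element}.
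\end{equation}

In $\omega\Pi$, the word $e_{i,f}\pi_l$ has coefficient $v_i\otimes f\sigma(p_l)$. By
Lemma \ref{lem-P}, these vectors span $V\otimes M_{12}$, which contains all
coefficients of $\Pi\omega$. Those with $f\in R_3$ span $V\otimes M_{11}$. Hence all
leading words from the second equation have the form $e_{i,f}\pi_l$. There are
$\dim V\otimes M_{11}=176$ of them with $f\in R_3$, and
$\dim V\otimes(M_{12}/M_{11})=16$ with $f$ a top element.

\medskip\noindent
{\bf Step 3:} $G$ is a Gr\"obner-Shirshov basis.

Give degree $1$ to the letters $e_{i,f}$ and degree $2$ to the $\pi_l$. Let $F(z)$ be
the generating series, by degree, of the $G$-reduced words. Call a word a {\it chain}
if each of its subwords of length two is a leading word of $G$. Let $C(z)$ be the
generating series of chains, a chain $w$ being counted with sign $(-1)^{l(w)}$. Then
$F(z)C(z)=1$. Indeed, a nonempty word is the product of a reduced word and a chain
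either in no way or in exactly two ways, which have opposite signs.

By (\ref{eq-lead}), the number of chains of length $n\ge1$ in the letters $E$ is
$$c_n=2^n\big(1+7+8(n-1)\big)=8n\,2^n.$$
The three summands count the sequences of elements of $B$ in which, after an initial
run of $1$'s, there remain no terms, one term, or at least two terms. A given letter
$e_{i,f}$ ends $2^{n-1}$ of these chains if $f\in R_3$, and
$2^{n-1}(1+4(n-1))$ of them if $f$ is a top element.

A letter $\pi_l$ can occur only at the end of a chain. By Step 2, the number of
chains consisting of $n\ge1$ letters of $E$ followed by some $\pi_l$ is
$$2^{n-1}\big(176+16(4n-3)\big)=c_{n+2}.$$
These have degree $n+2$ and sign $(-1)^{n+1}$, so they cancel the chains of length
$n+2$ in $E$. Therefore
$$C(z)=1-16z+(64-r)z^2.$$
Let $H_U(z)$ be the Hilbert series of $U$. By Step 1, the Golod-Shafarevich
inequality \cite{GS} reads $C(z)H_U(z)\ge1$ coefficientwise. Multiplying by $F(z)$,
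whose coefficients are nonnegative, we get $H_U(z)\ge F(z)$. Since the reduced words
span $U$, they form a basis. By the Diamond Lemma, $G$ is a Gr\"obner-Shirshov basis.

\medskip\noindent
{\bf Step 4:} The elements $e_1=e_{1,t^4}$ and $e_2=e_{2,t^4}$ generate a free
subalgebra of $U$.

Put $e_i'=e_{i,t^2y}$, and let $Q$ be the ideal of $U$ generated by the $\pi_l$. The
reduction by $G$ of a word containing some $\pi_l$ produces only such words. So $Q$
is spanned by the reduced words containing some $\pi_l$.

By (\ref{eq-two}), $\xi_i\,\sigma\xi_j\in R\otimes Q$. Applying $\sigma$, we get
$(\sigma\xi_i)\,\xi_j\in R\otimes Q$. Now $\varepsilon_4(\xi_j)=e_j$ and
$\varepsilon_4(\sigma\xi_i)=e_i+e_i'$, so (\ref{eq-eps}) gives $(e_i+e_i')e_j\in Q$.
It follows that
$$e_{i_1}\cdots e_{i_n}\equiv(-1)^{n-1}e'_{i_1}\cdots e'_{i_{n-1}}e_{i_n}\pmod Q.$$
By (\ref{eq-lead}), the words on the right are reduced. They are distinct and contain
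no $\pi_l$. Hence the $2^n$ products on the left are linearly independent.

\medskip\noindent
{\bf Step 5:} $L$ has no finite Gr\"obner-Shirshov basis.

Let $K$ be the field of fractions of $R$, and extend $\sigma$ to $K$. Write the $2^n$
products $\xi_{i_1}\cdots\xi_{i_n}$ in the basis of reduced words. This gives a matrix
with entries in $R_{4n}$. Applying $\varepsilon_{4n}$ to its entries yields the matrix
of the products $e_{i_1}\cdots e_{i_n}$, which has rank $2^n$ by Step 4. By
(\ref{eq-eps}), some minor of order $2^n$ of the first matrix is nonzero. Thus
$\xi_1,\xi_2$ generate a free associative subalgebra of $K\otimes U$ over $K$.

The Lie subalgebra $H$ of $K\otimes L$ generated by $\xi_1,\xi_2$ is therefore
infinite dimensional. Since $\sigma H$ is generated by $\sigma\xi_1,\sigma\xi_2$, the
relations (\ref{eq-L}) give $[H,\sigma H]=0$. Proposition \ref{prop-obs} completes the
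proof.
\end{Pf}

\begin{Rmk}
The construction commutes with extension of $k$, so $L$ acquires no finite
Gr\"obner-Shirshov basis over a larger field. The negative assertion of
Theorem \ref{thm-finite} concerns Shirshov orderings. We have not determined whether
$\UL$ has a finite basis on generators taken from $L$ for one of the orderings of
Theorem \ref{thm-conv}.
\end{Rmk}

\end{document}
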